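\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\def\ord{\operatorname{ord}}
\def\ac{\operatorname{\overline{ac}}}
\def\Gal{\operatorname{Gal}}
\def\Fr{\operatorname{Fr}}
\def\FF{{\mathbf F}}\def\LL{{\mathbf L}}\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}\def\ZZ{{\mathbf Z}}
\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}

\begin{document}

\title[Identities of exponential integrals]{Identities of exponential integrals, transfer between residue fields and decidability}
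\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

First order statements about local fields of large residue characteristic are governed by two theorems. According to Ax, Kochen and Er\v sov \cite{AK,Er}, the truth of such a statement depends only on the residue field. According to Ax \cite{Ax}, it depends on that residue field only through a Frobenius class in a finite Galois group, and an algorithm tells whether the statement is true for almost all $p$. In \cite{CL}, Cluckers and Loeser extended the first theorem to identities of the form
\begin{equation*}
\int_{K^m} f(x,\lambda)\,\psi(g(x,\lambda))\,|dx|
=\int_{K^{m'}} f'(x,\lambda)\,\psi(g'(x,\lambda))\,|dx| ,
\end{equation*}
with $f,f'$ constructible and $g,g'$ definable, required for every parameter $\lambda$ and for a whole family of additive characters $\psi$. The Fundamental Lemma and its Jacquet--Ye variant are of this kind.

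Their transfer principle, like the later ones surveyed in \cite{Cl}, compares two fields having the same residue field. It does not say how the validity of an identity varies from one residue field to another, nor whether a finite computation can establish it for almost all $p$. Hales \cite[\S 8]{Ha} asked for such a computation in the case of the Fundamental Lemma, and pointed to the problem of testing equality of Chow motives as an obstacle; see also \cite[\S 2.5]{CH}. Ax's theorem gives no answer, because an identity of integrals is not a first order statement.

\medskip

The present paper extends the second theorem to integrals. Suppose that an identity holds over $\QQ_p$, with one character for each $p$, for a set of primes of density one. We show that it then holds over every local field of large residue characteristic, whatever its residue field, ramification and characteristic, and for all characters (Theorem \ref{rigid}). In fact finitely many primes are enough, and they can be computed from the formulas defining the identity. Consequently there is an algorithm which decides whether a given identity holds for almost all $p$, and also whether it holds over $\QQ_p$ for every $p$ (Theorem \ref{decide}). For an arbitrary identity we compute a finite Galois extension and a set of conjugacy classes which describe the primes where it holds, up to a set of density zero (Theorem \ref{transfer}). No conjecture on motives is used.

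\medskip

The argument is laid out as follows. Section \ref{prel} collects effective forms of some standard elimination theorems. In section \ref{ident} we define identities and show that the additive character can be traded for two extra parameters. In section \ref{reduc} we attach to an identity a single non negative number which vanishes exactly when the identity holds. This leads to two schemes $V$ and $V'$ such that the identity holds in $K$ if and only if $V$ and $V'$ have equally many points over the residue field of $K$. In section \ref{counts} we study such equalities through $2$-adic representations, and in section \ref{final} we draw the conclusions.

Several ingredients are borrowed. Orthogonality of characters is used to remove $\psi$ in \cite{CL} and \cite{CGHb}, and sums of squares are used to detect identical vanishing in \cite{CGH}. The passage from definable sets over finite fields to varieties is due to Kiefe \cite{Ki}; see also \cite{DL}. The rigidity of equalities between point counts is due to Serre \cite{Se}, and the test on finitely many primes is the argument of Faltings \cite{Fa}. Our contribution is the effective reduction of section \ref{reduc}, which makes these tools apply to integrals with arbitrary parameters, and the resulting principles.

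The results have limits. We decide the $p$-adic identities, not the equality of the underlying motives, so Hales' question on Chow motives itself is not answered here. We prove nothing about fields of small positive characteristic, and the algorithm is far too slow for practical use.

\section{Preliminaries}\label{prel}

\subsection{Local fields and definable sets}
We fix a number field $k$ with ring of integers $\cO$. By a local field we mean a non archimedean local field $K$, of any characteristic, together with a ring morphism from $\cO[t]$ to its valuation ring $R_K$ which sends $t$ to a uniformizer. We write $M_K$ for the maximal ideal, $k_K$ for the residue field, $p_K$ for its characteristic, and $q$ for its cardinality. The uniformizer determines an angular component map $\ac:K\to k_K$. We put $\ac(0)=0$ and $\ord(0)=0$.

Let $\cL$ be the Denef--Pas language with constants for $\cO[t]$ in the valued field sort, constants for $\cO$ in the residue field sort, and the Presburger language on the value group. As in \cite{CL}, a definable set $X\subset h[m,n,r]$ is given by an $\cL$-formula, which defines a subset $X_K$ of $K^m\times k_K^n\times\ZZ^r$. This space carries the product of the Haar measure giving $R_K^m$ volume one and the counting measure. A definable function is given by a formula for its graph; by convention its value is $0$ wherever the formula does not have exactly one solution. We only consider fields $K$ which have characteristic zero or large $p_K$. The sets $X_K$ are then Borel, by quantifier elimination. Subscripts such as $X_{K,\lambda}$ denote fibers.

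\subsection{Effective elimination}

\begin{lem}\label{search}
There is an algorithm which, given an $\cL$-sentence, halts if and only if the sentence is true in all local fields with $p_K$ large. When it halts, it returns an integer $N$ such that $p_K>N$ suffices.
\end{lem}

\begin{proof}
Let $T$ be the theory of henselian valued fields with angular component whose value group is a $\ZZ$-group, whose residue field is pseudofinite of characteristic zero, and in which the constants give a morphism from $\cO[t]$ to the valuation ring, with $\ord t=1$ and $\ac t=1$, and its reduction on $\cO$. It has a recursive set of axioms, each of which is true when $p_K$ exceeds a computable bound; for the axioms on points of curves this is Weil's estimate. The algorithm looks for a proof from $T$ and takes for $N$ the largest bound among the axioms used.

If there is no proof, the sentence fails in a model of $T$. By \cite{Pas}, the theory of that model is determined by the theory of its residue field as an $\cO$-algebra. By \cite{Ax}, the latter is the theory of an ultraproduct of finite fields $F$ over $\cO$. So the sentence fails in fields $F(\!(t)\!)$ of arbitrarily large characteristic.
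\end{proof}

\begin{theorem}\label{elim}
In each statement below one can compute the objects whose existence is asserted, and an integer $N$ such that the statement is true for $p_K>N$.
\begin{enumerate}
\item[(1)] A definable set $X\subset h[m,n,r]$, with coordinates $(x,y,z)$, is a finite disjoint union of sets given by conditions
$$\theta(\ac f_1(x),\dots,\ac f_s(x),y)\wedge\eta(\ord f_1(x),\dots,\ord f_s(x),z),$$
with $f_i\in\cO[t][x]$, $\theta$ a ring formula over $\cO$ and $\eta$ a Presburger formula. If $m=0$, it is a finite disjoint union of products $Y\times W$, with $Y$ given by a ring formula over $\cO$ and $W$ a Presburger set.
\item[(2)] For a definable set $X\subset S\times h[1,0,0]$ there is a definable map $u:X\to h[0,n,r]\times\ZZ$ such that each non empty set
$$\{x\in K \mid (s,x)\in X_K,\ u(s,x)=(v,j)\}$$
is a point or a coset of $M_K^j$.
\item[(3)] A ring formula over $\cO$ in variables $y$ is equivalent in $k_K$ to a Boolean combination of formulas $\exists v\,(Q(y,v)=0)$, with $Q$ a polynomial over $\cO$ and $v$ a single variable.
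\end{enumerate}
\end{theorem}

\begin{proof}
For $p_K$ large, (1) is quantifier elimination and (2) is cell decomposition, both due to Denef and Pas; see \cite{Pas} and \cite[\S 2.2]{CL}. In (2), the map $u$ records the cell, the auxiliary variables of its presentation and the radius of the fiber. Statement (3) is in \cite{Ki}. The correctness of a candidate answer is expressed by a sentence. So we may run the algorithm of Lemma \ref{search} on all candidates in parallel.
\end{proof}

\subsection{Presburger sums}\label{pres}
Call a subset of $\ZZ^r$ \emph{simple} if it has the form $v+\NN v_1+\dots+\NN v_d$ with linearly independent $v_i$. Every Presburger set is a finite disjoint union of simple sets \cite{GS,ES}. Since Presburger arithmetic is decidable, such a partition can be found by search. We write $|z|=\sum|z_i|$ and
$$A=\QQ\bigl[\LL,\LL^{-1},((1-\LL^{-i})^{-1})_{i>0}\bigr].$$

\begin{lem}\label{sums}
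Let $W$ be a Presburger set, $P$ a polynomial and $\ell$ a linear form, both with integer coefficients. Assume $\ell(z)\leq C-\varepsilon|z|$ on $W$ for some $C$ and some $\varepsilon>0$. Then one can compute $a\in A$ such that $\sum_{z\in W}P(z)q^{\ell(z)}=a(q)$ for all $q>1$.
\end{lem}

\begin{proof}
We may assume that $W$ is simple. The hypothesis gives $\ell(v_i)<0$ for all $i$. The sum is then $q^{\ell(v)}$ times an explicit linear combination of products of series $\sum_{n\geq0}n^eq^{-in}$ with $i>0$.
\end{proof}

\section{Identities}\label{ident}

\subsection{Definitions}
Let $\cX_K$ be the set of additive characters of $K$ which are trivial on $M_K$ and non trivial on $R_K$. We view $k_K=R_K/M_K$ as a subgroup of $K/M_K$.

A \emph{term} over a definable set $\Lambda$ consists of an element $a\in A$, a definable set $X\subset\Lambda\times h[m,n,r]$, and definable functions on $X$: a function $g$ to the valued field, a function $\xi$ to the residue field, and functions $\alpha,\beta_1,\dots,\beta_s$ to $\ZZ$. Its \emph{weight} is $w=\beta_1\cdots\beta_s\,q^{\alpha}$.

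\begin{definition}
An \emph{identity} $\cI$ is a definable set $\Lambda$ with a finite family of terms over $\Lambda$, indexed by $i$. It \emph{converges} in $K$ if each $w_i$ is integrable on $X_{i,K,\lambda}$ for every $\lambda\in\Lambda_K$. It \emph{holds} in $K$ if it converges and
\begin{equation}
I_{K,\psi}(\lambda):=\sum_i a_i(q)\int_{X_{i,K,\lambda}}w_i\,\psi(g_i+\xi_i)
\end{equation}
is zero for all $\lambda\in\Lambda_K$ and all $\psi\in\cX_K$. It is \emph{plain} if all $g_i$ and $\xi_i$ are zero; we then write $I_K(\lambda)$.
\end{definition}

\begin{remark}\label{compare}
The constructible exponential functions on $\Lambda$ of \cite{CL} specialize to sums of terms with $m=r=0$. By the Specialization Principle proved there, every equality covered by the transfer principle of \cite{CL} amounts to the vanishing of such a function. Our setting differs in two small ways.

First, \cite{CL} uses only the set $\cD_K\subset\cX_K$ of characters having a fixed standard restriction to $R_K$. Proposition \ref{onechar} shows that this makes no difference when $k_K$ is a prime field.

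Second, \cite{CL} allows constants in $\cO[\![t]\!]$. Apart from computability, Theorem \ref{elim} is still true for such constants. The same therefore goes for all our results, with the same proofs.
\end{remark}

\subsection{Removing the character}
Suppose that $\cI$ converges in $K$. For $c\in K/M_K$ put
\begin{equation}
\mu(\lambda,c)=\sum_i a_i(q)\int_{X_{i,K,\lambda}\cap\{g_i+\xi_i=c\}}w_i .
\end{equation}
When $c$ is represented by a valued field variable, this is a sum of plain terms over $\Lambda\times h[1,0,0]$.

\begin{prop}\label{plain}
From an identity $\cI$ one can compute a plain identity which holds in the same local fields.
\end{prop}

\begin{proof}
Assume that $\cI$ converges in $K$ and fix $\lambda$. The function $\mu(\lambda,\cdot)$ is summable on the countable group $K/M_K$, and its Fourier transform
$$\widehat\mu(\psi)=\sum_c\mu(\lambda,c)\psi(c)$$
equals $I_{K,\psi}(\lambda)$ for $\psi\in\cX_K$. For $b\in k_K$, the function $c\mapsto\mu(\lambda,c)-\mu(\lambda,c+b)$ has Fourier transform $(1-\psi(-b))\widehat\mu(\psi)$. Now $\cX_K$ consists of the characters of $K/M_K$ for which $1-\psi(-b)$ is non zero for some $b$, and the Fourier transform is injective on summable functions. Hence $\cI$ holds if and only if
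$$\mu(\lambda,c)-\mu(\lambda,c+b)=0\quad\text{for all }(\lambda,c,b)\in\Lambda_K\times K\times k_K.$$
This is a plain identity. To make it converge exactly when $\cI$ does, we add for each $i$ the two terms $\int_{X_{i,K,\lambda}}w_i$ and $-\int_{X_{i,K,\lambda}}w_i$.
\end{proof}

\section{Reduction to the residue field}\label{reduc}

\subsection{A normal form}
We first remove all valued field variables, both the integration variables and the parameters.

\begin{prop}\label{normal}
Given a plain identity $\cI$, one can compute an integer $N$, a definable map $\sigma:\Lambda\to h[0,n,r]$, and finitely many tuples $(a_j,Y_j,W_j,P_j,\ell_j)$ of the following kind:
\begin{itemize}
\item $a_j\in A$, and $Y_j\subset h[0,n+n_j,0]$ is given by a ring formula;
\item $W_j\subset\ZZ^r\times\ZZ^{r_j}$ is a simple set contained in an orthant;
\item $\ell_j$ is an integral linear form on $\ZZ^{r_j}$, and $P_j$ is a product of coordinates of $\ZZ^{r_j}$ which does not vanish on $W_j$.
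\end{itemize}
For $p_K>N$ they have the following properties.
\begin{enumerate}
\item[(1)] Let $\lambda\in\Lambda_K$ and $(y,z)=\sigma(\lambda)$. The weights of $\cI$ are integrable over $\lambda$ if and only if all series in
\begin{equation}\label{Phi}
\Phi(y,z)=\sum_{j\,:\,Y_{j,K,y}\neq\emptyset} a_j(q)\,\#Y_{j,K,y}\sum_{z'\in W_{j,z}}P_j(z')\,q^{\ell_j(z')}
\end{equation}
converge absolutely, and then $I_K(\lambda)=\Phi(y,z)$.
\item[(2)] If $(y,z)\notin\sigma(\Lambda_K)$, then $Y_{j,K,y}\times W_{j,z}$ is empty for every $j$.
\item[(3)] The components of $\sigma$ are the residue field and integer coordinates of $\lambda$, and the values of $\ac$ and $\ord$ on finitely many polynomials in its valued field coordinates.
\end{enumerate}
\end{prop}

\begin{proof}
Consider one term. Replace $X$ by the graph of $(\alpha,\beta_1,\dots,\beta_s)$ and delete the part where some $\beta_i$ is zero. The weight is now $Pq^\ell$, with $P$ a non vanishing product of integer coordinates and $\ell$ a linear form in these coordinates.

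If a valued field variable $x$ is still being integrated, write $X\subset S\times h[1,0,0]$, where $S$ accounts for all other variables, and apply Theorem \ref{elim} (2). Let $X'$ be the definable set of triples $(s,v,j)$ whose fiber is a coset of $M_K^j$. The remaining fibers over a given $s$ make up a countable set, so
$$\operatorname{vol}(X_{K,s})=\sum_{(v,j)\in X'_{K,s}}q^{-j}.$$
The weight does not involve $x$. By the theorems of Tonelli and Fubini, we may therefore replace $X$ by $X'$ and $\ell$ by $\ell-j$ without affecting absolute convergence or the value of the term. After finitely many steps only residue field and integer variables are integrated.

Do this for each term and apply Theorem \ref{elim} (1) to the resulting sets $X_i$. We obtain a map $\sigma$ as in (3) such that the fibers $X_{i,K,\lambda}$ depend only on $\sigma(\lambda)$. The image of $X_i$ under $\sigma\times\mathrm{id}$ then has fiber $X_{i,K,\lambda}$ over $\sigma(\lambda)$, and empty fibers outside $\sigma(\Lambda_K)$. It is a definable set without valued field coordinates. By Theorem \ref{elim} (1) and \ref{pres}, it is a disjoint union of products $Y_j\times W_j$ of the required kind.
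\end{proof}

\subsection{A sum of squares}
Next we replace the infinitely many equations $\Phi(y,z)=0$ by a single one.

\begin{prop}\label{square}
Given an identity $\cI$, one can compute an integer $N$, elements $c_1,\dots,c_s$ of $A$ and sets $Z_1,\dots,Z_s$ given by ring formulas, such that for $p_K>N$ the identity holds in $K$ if and only if
$$\cN(K):=\sum_i c_i(q)\,\#Z_{i,K}=0 .$$
\end{prop}

\begin{proof}
By Proposition \ref{plain} we may assume that $\cI$ is plain, and we use Proposition \ref{normal}. Write $W_j=v+\sum\NN v_i$ and let $C_j$ be the real cone spanned by the $v_i$. Call $j$ \emph{good} if $\ell_j(z')<0$ for every non zero vector of the form $(0,z')$ in $C_j$, and \emph{bad} otherwise. This is decided by linear programming.

Let $j$ be bad. The conditions $z=0$ and $\ell_j(z')\geq0$ cut out a non zero rational cone in $C_j$, which contains a non zero element $u$ of $\sum\NN v_i$. The set $v+\NN u$ lies in a single fiber of $W_j$, and on it $|P_jq^{\ell_j}|\geq q^{\ell_j(v)}$. So the series over that fiber does not converge absolutely. If $Y_{j,K}$ is non empty, properties (2) and (1) show that $\cI$ does not converge in $K$.

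Let $j$ be good. The open sets $\{\ell_j(z')-e|z|<0\}$, for $e=1,2,\dots$, increase and cover the unit sphere of $C_j$. By compactness one of them contains that sphere, and we find it by trying successive values of $e$. Take one $e$ for all good $j$. Then, for some $C$ and some $\varepsilon>0$,
\begin{equation}\label{decay}
\ell_j(z')-e|z|\leq C-\varepsilon(|z|+|z'|)\quad\text{on }W_j .
\end{equation}
In particular the series in (\ref{Phi}) with good index always converge absolutely.

Let $\Phi^0$ be the part of (\ref{Phi}) with good indices, and put
\begin{equation}\label{N}
\cN(K)=\sum_{j\ \mathrm{bad}}\#Y_{j,K}+\sum_{y\in k_K^n}\ \sum_{z\in\ZZ^r}q^{-2e|z|}\,\Phi^0(y,z)^2 .
\end{equation}
All summands are non negative real numbers. The first sum vanishes if and only if $\cI$ converges in $K$. In that case $\Phi=\Phi^0$, and by (1) and (2) the second sum vanishes if and only if $I_K$ is identically zero.

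It remains to expand the square. For good $i$ and $j$, let $Y_{ij}$ be the fiber product of $Y_i$ and $Y_j$ over the variables $y$, and let $W_{ij}$ be that of $W_i$ and $W_j$ over the variables $z$. The second sum in (\ref{N}) is
$$\sum_{i,j}a_i(q)a_j(q)\,\#Y_{ij,K}\sum_{(z,z',z'')\in W_{ij}}P_i(z')P_j(z'')\,q^{\ell_i(z')+\ell_j(z'')-2e|z|}.$$
The exponent is linear on $W_{ij}$, because $W_i$ lies in an orthant. By (\ref{decay}) and Lemma \ref{sums}, the inner sum converges absolutely and is the value at $q$ of a computable element of $A$.
\end{proof}

\subsection{Identities and point counts}

\begin{theorem}\label{points}
Given an identity $\cI$, one can compute an integer $N$ and two affine $\cO$-schemes of finite type $V$ and $V'$ such that, for every local field $K$ with $p_K>N$,
$$\cI\text{ holds in }K\quad\text{if and only if}\quad\#V(k_K)=\#V'(k_K).$$
\end{theorem}

\begin{proof}
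Consider a formula $\exists v\,(Q(y,v)=0)$, and let $d\geq1$ bound the degree of $Q$ in $v$. Let $\nu(y)$ be the number of roots of $Q(y,\cdot)$ in $k_K$ if this polynomial is non zero, and $1$ otherwise. Then $\nu$ counts the fibers of a set given without quantifiers, and the characteristic function of the formula is
$$1-\prod_{i=1}^d\bigl(1-\nu(y)/i\bigr).$$
A product of such fiber counts is the fiber count of a fiber product. So, by Theorem \ref{elim} (3), each number $\#Z_{i,K}$ in Proposition \ref{square} is a computable $\QQ$-linear combination of cardinalities of sets given without quantifiers. By inclusion and exclusion we may take these sets to be closed subschemes of affine spaces over $\cO$.

Now multiply $\cN(K)$ by a common denominator, which is a product of a positive integer, a power of $q$ and factors $q^i-1$. Powers of $q$ count points of affine spaces, so the result is a $\ZZ$-linear combination of point counts of affine schemes. Take for $V$ and $V'$ the disjoint unions corresponding to its positive and negative parts.
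\end{proof}

In particular, for $p_K>N$ the validity of $\cI$ does not depend on the uniformizer.

\subsection{The choice of characters}
Over prime residue fields it is not necessary to test all characters.

\begin{prop}\label{onechar}
Given an identity $\cI$, one can compute $N$ with the following property. Let $p_K=p>N$ and assume that $\cI$ converges in $K$. Then $\cI$ holds in $K$ in each of the following cases:
\begin{enumerate}
\item[(1)] $k_K=\FF_p$ and $I_{K,\psi}=0$ for all $\psi\in\cD_K$;
\item[(2)] $K=\QQ_p$ and $I_{K,\psi}=0$ for one $\psi\in\cX_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{normal} to $\mu$ and fix $\lambda$. Only good indices contribute, so $\mu(\lambda,c)$ is rational by Lemma \ref{sums}. Moreover it depends on $c\in K$ only through $\ac f(c)$ and $\ord f(c)$, for finitely many non zero polynomials $f$ over $K$. If $c$ is at distance $>1$ from all their roots in an algebraic closure, then $f(c+b)/f(c)\in1+M_K$ for $b\in R_K$. Thus $\mu(\lambda,\cdot)$ is constant on all but finitely many cosets of $R_K$.

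A coset on which it is constant contributes $0$ to $\widehat\mu(\psi)$ when $\psi\in\cX_K$. Hence $I_{K,\psi}(\lambda)=\sum_{c\in F}\mu(\lambda,c)\psi(c)$ for a finite set $F$ independent of $\psi$. It follows that $I_{K,\psi^u}(\lambda)$ is a Galois conjugate of $I_{K,\psi}(\lambda)$ for every $u\in\ZZ_p^\times$. In both cases, the powers $\psi^u$ of the given characters exhaust $\cX_K$.
\end{proof}

\section{Equalities of point counts}\label{counts}

This section follows Serre \cite{Se} and Faltings \cite{Fa}. We give the proofs in order to check that everything needed can be computed. The Galois representations themselves are never computed.

\subsection{A $2$-adic class function}
For $N\geq2$, let $k_N$ be the maximal extension of $k$ unramified at all primes of residue characteristic $>N$. Put $\Gamma=\Gal(k_N/k)$, and $\Gamma_E=\Gal(k_N/E)$ for a subextension $E$. Let $F$ be a finite field over $\cO$ of characteristic $>N$, and let $\mathfrak p$ be the kernel of $\cO\to F$. We denote by $\Fr_F$ the conjugacy class in $\Gamma$ of the $[F:\cO/\mathfrak p]$-th power of the geometric Frobenius at $\mathfrak p$.

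\begin{lem}\label{rep}
Given affine $\cO$-schemes of finite type $V$ and $V'$, one can compute integers $N\geq2$ and $b\geq1$ with the following property. There exist a continuous representation $\rho:\Gamma\to\mathrm{GL}_b(\ZZ_2)$ and a linear form $\tau$ on $\mathrm M_b(\ZZ_2)$ such that $\chi=\tau\circ\rho$ is a class function and
$$\#V(F)-\#V'(F)=\chi(\Fr_F)$$
for all finite fields $F$ over $\cO$ of characteristic $>N$.
\end{lem}

\begin{proof}
By resolution of singularities and induction on the dimension, there are smooth projective $k$-schemes $Z$ and $Z'$ with $[V_k]-[V'_k]=[Z]-[Z']$ in the Grothendieck group of varieties. This means that, for some variety $U$, the varieties $V_k\sqcup Z'\sqcup U$ and $V'_k\sqcup Z\sqcup U$ can be cut into pairwise isomorphic locally closed pieces. The partitions, the isomorphisms and, by the Jacobian criterion, the smoothness of $Z$ and $Z'$ are certified by finitely many polynomial identities over $k$. We find such a certificate by exhaustive search.

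Take $N$ larger than all primes occurring in its denominators. Then $Z$ and $Z'$ have smooth projective models over $\cO[1/N!]$, and $\#V(F)-\#V'(F)=\#Z(F)-\#Z'(F)$. From the equations we compute a bound $b$ for the sum of all Betti numbers of $Z$ and $Z'$, by \cite{Ka}. By smooth and proper base change, $\Gamma$ acts on their $2$-adic cohomology modulo torsion. Let $\rho$ be the sum of these representations, completed to rank $b$ by a trivial one. Let $\tau$ be the alternating sum of the traces of the blocks for $Z$, minus that for $Z'$. The Lefschetz trace formula gives the result.
\end{proof}

The lemma remains true if $N$ is increased.

\subsection{Two number fields}\label{fields}
For a finite Galois extension $E$ of $k$ in $k_N$, let $E^+$ be the compositum of all Galois extensions of $E$ in $k_N$ of degree at most $4^{b^2}$. The discriminants of these extensions are explicitly bounded. By the theorem of Hermite and Minkowski, they are generated by roots of integral polynomials of explicitly bounded degree and height. So $E^+$ is a finite Galois extension of $k$ which can be computed. We put
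$$L=k^+,\qquad L'=L^+ .$$

Let $\cR_E$ be the $\ZZ_2$-span of $\rho(\Gamma_E)$. It is a ring, free of rank at most $b^2$ over $\ZZ_2$. The kernel of $\Gamma_E\to(\cR_E/4\cR_E)^\times$ is thus an open normal subgroup of index at most $4^{b^2}$, whence
\begin{equation}\label{congr}
\rho(\Gamma_{E^+})\subset1+4\cR_E .
\end{equation}

\begin{lem}\label{coset}
Let $H=\gamma\Gamma_L$ be a coset in $\Gamma$. The function $\chi$ vanishes on all of $H$ in each of the following cases:
\begin{enumerate}
\item[(1)] it vanishes on a subset $\Sigma$ of $H$ which meets every coset of $\Gamma_{L'}$ in $H$;
\item[(2)] it vanishes on a subset of $H$ of positive Haar measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The span of $\rho(H)$ is $\cM=\rho(\gamma)\cR_L$. An element of $H$ has the form $sg$ with $s\in\Sigma$ and $g\in\Gamma_{L'}$, and $\rho(sg)\equiv\rho(s)$ modulo $4\cM$ by (\ref{congr}). By Nakayama's lemma $\rho(\Sigma)$ spans $\cM$. So $\tau$ vanishes on $\cM$.

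(2) The group $\rho(\Gamma)$ is a compact $2$-adic Lie group, $\rho(H)$ is open in it, and $\t$ is analytic on it, where $\t$ denotes the restriction of $\tau$. The zero set of a non zero convergent power series has measure zero. Hence $\chi$ vanishes on a neighborhood of some $\gamma'\in H$. Let $g\in\Gamma_L$. By (\ref{congr}) we have $\rho(g)\in1+4\mathrm M_b(\ZZ_2)$, so that
$$n\longmapsto\chi(\gamma'g^n)=\tau\bigl(\rho(\gamma')\exp(n\log\rho(g))\bigr)$$
is given by a single power series converging on $\ZZ_2$. It vanishes at all sufficiently divisible integers $n$, hence identically by Strassmann's theorem. Taking $n=1$ gives $\chi(\gamma'g)=0$.
\end{proof}

\section{Transfer and decidability}\label{final}

\subsection{Transfer between residue fields}
For a local field $K$ we write $\Fr_K$ for the image of $\Fr_{k_K}$ in $\Gal(L/k)$. Densities are natural densities of sets of primes of $k$.

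\begin{theorem}[Transfer principle]\label{transfer}
Given an identity $\cI$, one can compute an integer $N$, a finite Galois extension $L$ of $k$ in $k_N$, a union $\cC$ of conjugacy classes of $\Gal(L/k)$, and a finite set $\cT$ of primes $\mathfrak p$ of $k$, each with $k_{\mathfrak p}=\QQ_p$ for some $p>N$, such that the following statements hold.
\begin{enumerate}
\item[(1)] The identity holds in every local field $K$ with $p_K>N$ and $\Fr_K\subset\cC$.
\item[(2)] Among the primes $\mathfrak p$ with Frobenius class outside $\cC$, those for which the identity holds in $k_{\mathfrak p}$ form a set of density zero.
\item[(3)] A conjugacy class lies in $\cC$ if and only if the identity holds in $k_{\mathfrak p}$ for every $\mathfrak p\in\cT$ having that Frobenius class.
\end{enumerate}
In particular, the primes $\mathfrak p$ such that $\cI$ holds in $k_{\mathfrak p}$ have density $\#\cC/[L:k]$.
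\end{theorem}

\begin{proof}
Compute $V$ and $V'$ by Theorem \ref{points}. Compute $b$ by Lemma \ref{rep}, and an $N$ large enough for these two results and for Proposition \ref{onechar}. For $p_K>N$, the identity holds in $K$ if and only if $\chi(\Fr_{k_K})=0$. Let $L$ and $L'$ be as in \ref{fields}. Define $\cC$ as the set of cosets of $\Gamma_L$ on which $\chi$ vanishes identically. It is stable under conjugation, and (1) holds.

The zeros of $\chi$ in the other cosets form a closed subset of $\Gamma$, stable under conjugation. By Lemma \ref{coset} (2) it has measure zero, so its image has arbitrarily small proportion in suitable finite quotients of $\Gamma$. Chebotarev's theorem gives (2).

For each conjugacy class of $\Gal(L'/k)$, search for an unramified prime of degree one and residue characteristic $>N$ having that Frobenius class. The search ends by Chebotarev's theorem. Let $\cT$ be the set of primes found. One direction of (3) follows from (1). For the other, let $H$ be a coset of $\Gamma_L$ belonging to the given class. The Frobenius elements of primes of $\cT$ which lie in $H$ meet every coset of $\Gamma_{L'}$ in $H$, and $\chi$ vanishes on them. So $H\in\cC$ by Lemma \ref{coset} (1).

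Finally, by (3), we can compute $\cC$ by counting the points of $V$ and $V'$ modulo the primes in $\cT$.
\end{proof}

\begin{theorem}\label{rigid}
With the notation of Theorem \ref{transfer}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cI$ holds in every local field with $p_K>N$;
\item[(b)] $\cI$ holds in every local field with $p_K$ sufficiently large;
\item[(c)] $\cI$ holds in $k_{\mathfrak p}$ for a set of primes $\mathfrak p$ of upper density greater than $1-1/[L:k]$;
\item[(d)] $\cI$ holds in $k_{\mathfrak p}$ for every $\mathfrak p$ in the finite set $\cT$.
\end{enumerate}
In \textup{(c)} and \textup{(d)} it is enough to know, for each of the fields, convergence and the vanishing of $I_{K,\psi}$ for one uniformizer and one character $\psi\in\cX_K$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (d), and (b) implies (c). By Theorem \ref{transfer}, each of (c) and (d) forces $\cC=\Gal(L/k)$, which gives (a). The last assertion follows from Proposition \ref{onechar} (2), since the primes with $k_{\mathfrak p}\neq\QQ_p$ have density zero.
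\end{proof}

\begin{remark}
By the Cayley--Hamilton theorem, the sequence $r\mapsto\chi(\gamma^r)$, $r\in\ZZ$, satisfies a linear recurrence of order $b$ which can be run in both directions. So if $p_K>N$ and $\cI$ holds in the unramified extensions of $K$ of $b$ consecutive degrees, it holds in $K$ and in all its finite extensions. A hypothesis that $k_K$ be large compared with its characteristic can thus always be removed.
\end{remark}

Analytic properties also pass from the fields $\QQ_p$ to all local fields.

\begin{cor}
Let $\varphi$ be a constructible exponential function on $\Lambda\times h[m,0,0]$. Assume that for a set of primes $\mathfrak p$ of density one there is a character $\psi\in\cD_K$, where $K=k_{\mathfrak p}$, such that $\varphi_{K,\psi}(\lambda,\cdot)$ is integrable on $K^m$ for all $\lambda\in\Lambda_K$. Then the same is true for all local fields $K$ with $p_K$ large and all $\psi\in\cD_K$. The analogous statement holds for boundedness.
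\end{cor}

\begin{proof}
By \cite[\S 4.4]{CGH} there is a constructible exponential function $\varphi'$ on $\Lambda$ such that, for $p_K$ large and $\psi\in\cD_K$, the zeros of $\varphi'_{K,\psi}$ are exactly the $\lambda$ for which $\varphi_{K,\psi}(\lambda,\cdot)$ is integrable. There is a similar function for boundedness. Apply Theorem \ref{rigid} and Remark \ref{compare} to the identity $\varphi'=0$.
\end{proof}

\subsection{Decidability}

\begin{theorem}\label{decide}
There are algorithms which perform the following tasks.
\begin{enumerate}
\item[(1)] Decide whether a given identity holds in all local fields of sufficiently large residue characteristic, and if so return a sufficient bound.
\item[(2)] Given a Boolean combination of identities, compute the density of the set of primes $\mathfrak p$ for which it is true in $k_{\mathfrak p}$. This density exists and is rational.
\item[(3)] For $k=\QQ$, decide whether a given identity holds in $\QQ_p$, with uniformizer $p$, for every prime $p$. If it fails for only finitely many $p$, list them.
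\end{enumerate}
\end{theorem}

\begin{proof}
For (1), test whether $\cC=\Gal(L/k)$ and apply Theorem \ref{rigid}. For (2), pull back the sets $\cC$ of the various identities to the Galois group of the compositum of the fields $L$. Form the given Boolean combination there and apply Theorem \ref{transfer} and Chebotarev's theorem.

In (3), if $\cC\neq\Gal(L/\QQ)$ the identity fails for infinitely many $p$. Otherwise only the primes $p\leq N$ remain, so it is enough to treat one field $\QQ_p$. Its theory is decidable, uniformly in $p$ \cite{AK,Er}, and $\ac$ is definable in it. This replaces Lemma \ref{search}.

By \cite{De,Pas2}, statements (1) and (2) of Theorem \ref{elim} hold in $\QQ_p$ with one change: $\ac f_i(x)$ must be replaced by the class of $p^{-\ord f_i(x)}f_i(x)$ modulo some fixed power $p^d$. Such a class takes finitely many values. Representing it by an integer in $[0,p^d)$, we regard it as a definable function to $\ZZ$, and we include such functions among the components of $u$ and $\sigma$. The proofs of Propositions \ref{plain}, \ref{normal} (1)--(2) and \ref{square} now apply unchanged. As the residue field is a given finite field, they compute the rational number $\cN(\QQ_p)$, and we test whether it is zero.
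\end{proof}

\begin{remark}
These statements cannot be improved in two natural directions. First, the exceptional set in Theorem \ref{transfer} (2) may be infinite, which never happens for a first order sentence. For an elliptic curve $E$ over $\QQ$ without complex multiplication, the identity $\#E(k_K)=q+1$ holds in $\QQ_p$ for infinitely many $p$ \cite{El}, and these primes have density zero \cite{Se}. Second, Theorem \ref{decide} fails for inequalities. For $P\in\ZZ[z_1,\dots,z_r]$, the function $P^2-1$ is constructible on $\ZZ^r$, and it is non negative exactly when $P$ has no integer zero. This is undecidable \cite{Ma}.
\end{remark}

\begin{remark}
For fixed root data, the Fundamental Lemma is an identity in our sense \cite{CHL}, and so is the Jacquet--Ye identity in each fixed rank \cite{CL}. These two are now theorems, and the first has been proved at the motivic level as well \cite{FLW}. For any further conjectural identity of this shape, Theorem \ref{rigid} shows that a proof over the fields $\QQ_p$ alone, even one which loses a set of primes of density zero, is a proof for all local fields of large residue characteristic. Theorem \ref{decide} shows that each case is settled by a finite computation.
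\end{remark}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968), 239--271.

\bibitem{AK} J. Ax, S. Kochen, \emph{Diophantine problems over local fields I, II}, Amer. J. Math. \textbf{87} (1965), 605--648; \emph{III}, Ann. of Math. \textbf{83} (1966), 437--456.

\bibitem{Cl} R. Cluckers, \emph{From cell decomposition to motivic integration, Hensel minimality, and point counting}, arXiv:2610.09852.

\bibitem{CGH} R. Cluckers, J. Gordon, I. Halupczok, \emph{Integrability of oscillatory functions on local fields: transfer principles}, Duke Math. J. \textbf{163} (2014), 1549--1600.

\bibitem{CGHb} R. Cluckers, J. Gordon, I. Halupczok, \emph{Transfer principles for bounds of motivic exponential functions}, in Families of automorphic forms and the trace formula, Springer, 2016.

\bibitem{CHL} R. Cluckers, T. Hales, F. Loeser, \emph{Transfer principle for the Fundamental Lemma}, in On the stabilization of the trace formula, International Press, 2011; arXiv:0712.0708.

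\bibitem{CL} R. Cluckers, F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. \textbf{171} (2010), 1011--1065; arXiv:math/0512022.

\bibitem{CH} C. Cunningham, T. Hales, \emph{Good orbital integrals}, Represent. Theory \textbf{8} (2004), 414--457.

\bibitem{De} J. Denef, \emph{$p$-adic semi-algebraic sets and cell decomposition}, J. Reine Angew. Math. \textbf{369} (1986), 154--166.

\bibitem{DL} J. Denef, F. Loeser, \emph{Definable sets, motives and $p$-adic integrals}, J. Amer. Math. Soc. \textbf{14} (2001), 429--469.

\bibitem{ES} S. Eilenberg, M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra \textbf{13} (1969), 173--191.

\bibitem{El} N. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\QQ$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem{Er} Ju. Er\v sov, \emph{On the elementary theory of maximal normed fields}, Dokl. Akad. Nauk SSSR \textbf{165} (1965), 21--23.

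\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{FLW} A. Forey, F. Loeser, D. Wyss, \emph{A motivic Fundamental Lemma}, arXiv:2308.12195.

\bibitem{GS} S. Ginsburg, E. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{Ha} T. Hales, \emph{Can $p$-adic integrals be computed?}, arXiv:math/0205207.

\bibitem{Ka} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{Ki} C. Kiefe, \emph{Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc. \textbf{223} (1976), 45--59.

\bibitem{Ma} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Pas} J. Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. \textbf{399} (1989), 137--172.

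\bibitem{Pas2} J. Pas, \emph{Cell decomposition and local zeta functions in a tower of unramified extensions of a $p$-adic field}, Proc. London Math. Soc. \textbf{60} (1990), 37--67.

\bibitem{Se} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\end{thebibliography}

\end{document}
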